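\documentclass[aps,pra,10pt,onecolumn]{revtex4-2}

\usepackage{amsmath,amssymb,mathtools,bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{{\rm d}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\Af}{A_{\rm f}}

\begin{document}

\title{Optimal detection for feedback cooling of a quantum harmonic oscillator in a shifted potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear--quadratic--Gaussian (LQG) control is optimal for a given measurement record, but it does not tell us which measurement to make. We consider a continuously probed quantum harmonic oscillator that is cooled by moving the minimum of its trap. Sugiura, Shiraishi, and Ueda recently minimized its energy relative to the moving trap for the usual position readout. We show that, at every measurement strength and detection efficiency, a different measurement of the same light gives a strictly lower phonon occupation number. We then derive a necessary and sufficient condition for homodyne detection at a constant, optimized phase to be the best of all causal measurements, including adaptive and non-Gaussian ones and those that use a quantum memory. The condition holds at every efficiency when the dimensionless measurement strength satisfies $\tg\leqslant2$, and at every strength when the efficiency is unity. In these regimes we obtain the exact cooling limit. At unit efficiency it equals $(\sqrt{1+\tg^2/4}-1)/2$, lies $36\%$ below the previous minimum at $\tg=1$, and is attained with a first-order low-pass filter. Whenever the condition fails, as it does for strong and inefficient measurements, an auxiliary oscillator or a filter cavity placed before the detector outperforms every constant homodyne phase.
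\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Linear--quadratic--Gaussian (LQG) control combines a Kalman filter with linear state feedback to minimize a quadratic cost. Its quantum version~\cite{DJ,WM} describes the feedback cooling of mechanical motion, a technique that has brought levitated nanoparticles close to their ground state~\cite{Magrini,Tebbenjohanns}. The quantum problem contains a choice that the classical one lacks. The light leaving the particle can be measured in many incompatible ways, and LQG control is optimal only after one of them has been selected.

We study cooling by displacement of the trap, with the energy measured relative to the displaced potential. This objective was adopted for feedback through a low-pass filter (LPF) in Refs.~\cite{DeSousa,SU}. Sugiura, Shiraishi, and Ueda~\cite{SSU} then solved the corresponding LQG problem. For mass $m$, trap frequency $\omega$, measurement strength $k$, and detection efficiency $\eta$, their redesigned LQG control reaches the phonon occupation number
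\begin{equation}
n_{\rm LQG}=\frac{1}{2\sqrt\eta}\left[\sqrt{\frac{1+\sqrt{1+\eta\tg^2}}{2}}
+\frac{(\sqrt{1+\eta\tg^2}-1)^2}{2\sqrt\eta\,\tg}\right]-\frac12,
\qquad \tg\coloneqq\frac{4\hbar k}{m\omega^2}.
\label{eq:nLQG}
\end{equation}
This is the lowest value we know of for this objective. It assumes detection of the optical quadrature that carries the position signal.

For other objectives, changing the detected quadrature is known to help. Habibi \textit{et al.}~\cite{Habibi} and Isaksen and Andersen~\cite{Isaksen} optimized the homodyne phase for cooling toward a fixed origin, and Danilishin \textit{et al.}~\cite{Danilishin} found the optimal controller for a given linear measurement. Wiseman and Doherty~\cite{WD} reduced the choice among efficient, stationary, diffusive measurements to a semidefinite program. Petersen and co-workers~\cite{Petersen,Roy} considered coherent processing of the light before homodyne detection. Each of these works optimizes within a class of linear receivers. Belavkin~\cite{Belavkin} allowed general sequential measurements and found heterodyne detection to be optimal for an oscillator with a phase-insensitive coupling, which differs from the position coupling considered here. General bounds have also been derived for Gaussian feedback cooling from thermodynamics~\cite{Kumasaki} and for the tracking of classical signals by noisy quantum probes~\cite{Roda}. To our knowledge, the minimum energy over all measurements of the collected light has not been determined for a position-coupled oscillator at finite $\tg$ and $\eta$.

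In this paper, we keep the probe, the efficiency, the actuator, and the cost function of Ref.~\cite{SSU}, and optimize the measurement. We show that Eq.~\eqref{eq:nLQG} can always be lowered. We determine exactly when a constant homodyne phase is optimal among all causal measurements, and thereby obtain the cooling limit for all $\eta$ at $\tg\leqslant2$ and for all $\tg$ at $\eta=1$.

The presentation proceeds as follows. In Sec.~\ref{sec:homodyne}, we define the control problem and optimize the homodyne phase. In Sec.~\ref{sec:all}, we state the condition for optimality among all measurements. In Sec.~\ref{sec:discussion}, we compare the result with earlier schemes and discuss the confinement of the particle. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:filter} collects the properties of the Kalman filter. Appendices~\ref{app:suff} and \ref{app:nec} prove that the condition is sufficient and necessary, and Appendix~\ref{app:range} establishes parameter ranges in which it holds or fails.

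\section{Achievable Minimum Energy for Homodyne Detection}\label{sec:homodyne}

In this section, we first describe the oscillator together with its output light and reduce cooling to the tracking of one observable. We then evaluate the energy for an arbitrary homodyne phase and minimize it. We set $\hbar=m=\omega=1$ and omit hats on operators.

\subsection{Model and Admissible Control Schemes}\label{sec:model}

With the trap minimum at $X$, the Hamiltonian is $H=[p^2+(x-X)^2]/2$. The probe causes momentum diffusion at the rate $D\coloneqq2k=\tg/2>0$. A fraction $\eta\in(0,1]$ of the light is collected and the rest is lost. The input--output equations~\cite{GC,WM} are
\begin{align}
\d x&=p\,\d t,&
\d p&=-(x-X)\,\d t+\tfrac12(\mu\,\d F+\mu'\d F'),\label{eq:eom}\\
\d G_{\rm out}&=\d G+\mu x\,\d t,&
\d G'_{\rm out}&=\d G'+\mu'x\,\d t,\label{eq:out}
\end{align}
where $\mu=2\sqrt{\eta D}$ and $\mu'=2\sqrt{(1-\eta)D}$. The operators $F$ and $G$ are the integrated quadratures of a vacuum input field. They obey $[F(t),G(t')]=2\i\min(t,t')$ and $\d F^2=\d G^2=\d t$, and $\d F+\i\,\d G$ annihilates the vacuum. The primed operators describe an independent vacuum field. The collected output is $(F,G_{\rm out})$, and the lost output is $(F',G'_{\rm out})$. The oscillator starts in any state with finite second moments.

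The controller may couple the collected light to an arbitrary ancilla, perform any measurements, and compute $X(t)$ from the outcomes obtained up to time $t$. Because Eqs.~\eqref{eq:eom} and \eqref{eq:out} are linear, the feedback merely displaces the output by a known function of the earlier values of $X$. The controller can add or remove this displacement itself. We may therefore describe it in terms of the output that would be emitted for $X=0$. Let $\mathcal A_t$ be the algebra generated by this collected output on $[0,t]$ and by the ancilla. We call a control scheme \textit{admissible} if
\begin{enumerate}
\item[(i)] each $X(t)$ is a self-adjoint operator whose spectral projections lie in $\mathcal A_t$;
\item[(ii)] the operators $X(t)$ at different times commute;
\item[(iii)] $\int_0^T\langle X^2\rangle\,\d t<\infty$ for every finite $T$.
\end{enumerate}
Condition (i) expresses causality, and condition (ii) says that $X$ is a classical signal. The class includes adaptive homodyne and heterodyne detection, photon counting, storage of light in a quantum memory, and nonlinear feedback laws. The cost is the long-time average of the energy,
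\begin{equation}
E\coloneqq\limsup_{T\to\infty}\frac1T\int_0^T\langle H\rangle\,\d t,
\qquad n\coloneqq E-\frac12 .
\label{eq:cost}
\end{equation}

Define $z\coloneqq x-p-X$. The drift of $p$ in Eq.~\eqref{eq:eom} is $-(p+z)$, and It\^o's rule gives
\begin{equation}
2\langle H\rangle=D+\langle z^2\rangle-\frac{\d}{\d t}\langle p^2\rangle .
\label{eq:balance}
\end{equation}
This identity is the operator form of the control Riccati equation solved in Ref.~\cite{SSU}, and it holds for every admissible scheme. If $\langle z^2\rangle$ converges, then $\langle p^2\rangle$ remains bounded, and
\begin{equation}
E=\frac12\Bigl(D+\lim_{t\to\infty}\langle z^2\rangle\Bigr).
\label{eq:Ez}
\end{equation}
The task of the controller is thus to make $X$ follow $x-p$.

\subsection{Optimal Homodyne Phase}\label{sec:phase}

Homodyne detection at a phase $\theta\in(-\pi/2,\pi/2)$ measures the first of the two conjugate quadratures
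\begin{equation}
Y=\cos\theta\,G_{\rm out}-\sin\theta\,F,\qquad
Y_\perp=\sin\theta\,G_{\rm out}+\cos\theta\,F .
\end{equation}
The measurement of Ref.~\cite{SSU} corresponds to $\theta=0$. A nonzero phase weakens the position signal but records part of the backaction force.

Let $\bm q=(x,p)^\top$, let $\bm e_x$ and $\bm e_p$ be the coordinate vectors, and put $a=\mu\cos\theta$. We use the stationary Kalman filter~\cite{WD}, started at $\bar{\bm q}=0$, with the feedback law of Ref.~\cite{SSU}:
\begin{equation}
\d\bar{\bm q}=(A\bar{\bm q}+X\bm e_p)\,\d t+\bm b\,(\d Y-a\bar x\,\d t),
\qquad X=\bar x-\bar p,
\qquad A=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\label{eq:filter}
\end{equation}
The gain $\bm b=(b_x,b_p)^\top$ and the error covariance $V$ are given by the stabilizing solution of
\begin{equation}
AV+VA^\top+D\bm e_p\bm e_p^\top=\bm b\bm b^\top,\qquad
\bm b=\mu\left(\cos\theta\,V\bm e_x-\tfrac12\sin\theta\,\bm e_p\right),\qquad
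V=\begin{bmatrix}V_x&C\\C&V_p\end{bmatrix}.
\label{eq:riccati}
\end{equation}
In Appendix~\ref{app:filter}, we express this solution in terms of
\begin{equation}
\xi=\sqrt{1+\eta\tg^2\cos^2\theta-\eta\tg\sin2\theta},\qquad
v=\sqrt{\frac{\xi-1+\eta\tg\sin\theta\cos\theta}{2}},\qquad
u=\frac{\xi-1}{2v}.
\label{eq:xivu}
\end{equation}
The gain is $\bm b=(2v/a)(1,u)^\top$, and the energy under the scheme \eqref{eq:filter} is
\begin{equation}
E(\theta)=\frac{2v(\xi+1)+(\xi-1)^2}{4\eta\tg\cos^2\theta}.
\label{eq:Etheta}
\end{equation}
At $\theta=0$, this reproduces Eq.~\eqref{eq:nLQG}. The function $E(\theta)$ attains its minimum at some phase $\theta_*$, and we write
\begin{equation}
n_*\coloneqq E(\theta_*)-\tfrac12 .
\end{equation}

To locate the minimum, we introduce
\begin{equation}
\begin{gathered}
w=v-u,\qquad U=1+u^2,\qquad r=2V_x=(\eta U-w^2)^{-1/2},\\
M=v(1+2u-u^2)-u,\qquad N=U+uv(1-u)^2 .
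\end{gathered}
\label{eq:defs}
\end{equation}
As shown in Appendix~\ref{app:filter},
\begin{equation}
\tan\theta=wr,\qquad
\frac{\d E}{\d\theta}=\frac{r^2}{2\xi}\,(wN-\eta UM).
\label{eq:dE}
\end{equation}
The stationary points with $M\neq0$ therefore have the parametric form
\begin{equation}
\eta=\frac{wN}{UM},\qquad \tg=2vrU,\qquad \tan\theta=wr,\qquad
E=\frac r2\,[1+uv(1+u)] .
\label{eq:param}
\end{equation}
At $\theta=0$, we have $w=0$, $M=u^2(2-u)$, and $\xi=1+2u^2$. The derivative vanishes there only if $u=2$, that is, if $\eta\tg^2=80$. Hence $n_*<n_{\rm LQG}$ whenever $\eta\tg^2\neq80$.

\subsection{Realization with a Low-Pass Filter}\label{sec:lpf}

The phase $\tan\theta=\tg/2$ gives $\xi=1$ and $u=0$. The momentum estimate then receives no noise and remains zero, so that Eq.~\eqref{eq:filter} becomes
\begin{equation}
X(t)=2v\int_0^t\e^{-2v(t-t')}\frac{\d Y(t')}{a},\qquad
2v=\frac{\sqrt\eta\,\tg}{\sqrt{1+\tg^2/4}} .
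\label{eq:lpf}
\end{equation}
This is the LPF feedback of Ref.~\cite{SU}, applied to a rotated quadrature and with a different cutoff. At unit efficiency this phase minimizes $E(\theta)$ [see Eq.~\eqref{eq:Ebound}], and we obtain
\begin{equation}
n_*=\frac12\left(\sqrt{1+\frac{\tg^2}{4}}-1\right),\qquad
\tan\theta_*=\frac{\tg}{2}\qquad(\eta=1).
\label{eq:n1}
\end{equation}
Equations~\eqref{eq:Etheta}, \eqref{eq:param}, and \eqref{eq:n1} form our first main result.

\section{Achievable Minimum Energy for Arbitrary Detection}\label{sec:all}

In this section, we ask whether any admissible scheme can go below $n_*$. The answer is our second main result.

\textit{Let $\theta$ be a stationary point of $E(\theta)$. Then $E\geqslant E(\theta)$ holds for every admissible control scheme if and only if}
\begin{equation}
\Lambda\coloneqq r\left[\eta U-vw(1-u)^2\right]\leqslant1-u^2 .
\label{eq:criterion}
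\end{equation}

Sufficiency is proved in Appendix~\ref{app:suff}, and necessity in Appendix~\ref{app:nec}. The idea is as follows. The error of the Kalman filter is uncorrelated with $Y$, so a competing scheme can gain only by using the conjugate quadrature $Y_\perp$. Both the competing signal and the Kalman signal are classical. Their difference must then fail to commute with itself at different times, by an amount proportional to the gain, and the uncertainty relation turns this commutator into added noise. Inequality~\eqref{eq:criterion} is the condition that the noise always offsets the gain. Charging an estimator for its commutator is the principle behind Holevo's bound in multiparameter estimation~\cite{Holevo}; here we apply it to a causal signal in continuous time.

In Appendix~\ref{app:range}, we prove that Eq.~\eqref{eq:criterion} holds at $\theta_*$ in two regimes, which gives our third main result:
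\begin{equation}
\min_{\text{admissible schemes}}n=n_*
\qquad\text{if}\quad\eta=1\quad\text{or}\quad
\tg\leqslant\max\left\{2,\frac{3}{2\sqrt\eta}\right\}.
\label{eq:range}
\end{equation}
Backaction adds phonons at the rate $\tg\omega/4$, so the second regime includes all heating rates up to $\omega/2$. Outside these regimes, Eq.~\eqref{eq:criterion} can be checked directly.

Two consequences hold for all $\eta$ and $\tg$. First, some admissible scheme always achieves $n<n_{\rm LQG}$. The only case left open in Sec.~\ref{sec:phase} was $\eta\tg^2=80$, where $\theta=0$ is stationary with $u=2$. Since $\Lambda>0$ (Appendix~\ref{app:filter}), Eq.~\eqref{eq:criterion} fails there. Second, the right-hand side of Eq.~\eqref{eq:n1} is a lower bound on $n$ at every efficiency, because a controller that collects all the light can discard part of it.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with Redesigned LQG Control and LPF Feedback}

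Table~\ref{tab} compares $n_*$ with Eq.~\eqref{eq:nLQG} and with the result $n_{\rm LPF}=(\sqrt{1/\eta+\tg^2/2}-1)/2$ of Ref.~\cite{SU}. In the last four rows, the step from $n_{\rm LQG}$ to $n_*$ is about as large as, or larger than, the step from $n_{\rm LPF}$ to $n_{\rm LQG}$.

\begin{table}[tb]
\caption{\label{tab}Phonon occupation numbers evaluated from the closed-form expressions. The last two rows follow from Eq.~\eqref{eq:param} with $(u,v)=(1/10,1/2)$ and $(1/3,2/3)$. Every row satisfies Eq.~\eqref{eq:criterion}, so $n_*$ is the minimum over all admissible schemes.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\eta$&$\tg$&$\theta_*$&$n_{\rm LPF}$&$n_{\rm LQG}$&$n_*$&$1-n_*/n_{\rm LQG}$\\ \hline
1&0.5&$14.0^\circ$&0.0303&0.0215&0.0154&28\%\\
1&1&$26.6^\circ$&0.1124&0.0922&0.0590&36\%\\
1&2&$45.0^\circ$&0.3660&0.3270&0.2071&37\%\\
0.840&1.217&$25.7^\circ$&0.1947&0.1702&0.1355&20\%\\
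0.516&2.180&$26.1^\circ$&0.5385&0.4957&0.4536&8\%
\end{tabular}
\end{ruledtabular}
\end{table}

For weak measurement at fixed efficiency, the improvement is (Appendix~\ref{app:range})
\begin{equation}
n_{\rm LQG}-n_*=
\begin{cases}
\dfrac{\tg^3}{16}+\mathcal O(\tg^4),&\eta=1,\\[8pt]
\dfrac{\eta^{5/2}\tg^4}{16(1-\eta)}+\mathcal O(\tg^5),&\eta<1 .
\end{cases}
\label{eq:weak}
\end{equation}
The gain is therefore very small for weak, inefficient measurements. In that regime, Eq.~\eqref{eq:range} certifies that no receiver can improve on the scheme of Ref.~\cite{SSU} by more than Eq.~\eqref{eq:weak}.

Equation~\eqref{eq:n1} has a simple interpretation. In a steady state, the trap must remove the kinetic energy supplied by backaction, which requires $\langle\{x-X,p\}\rangle=D$. The Robertson--Schr\"odinger relation then gives $\langle(x-X)^2\rangle\langle p^2\rangle\geqslant(1+D^2)/4$. The scheme \eqref{eq:lpf} at $\eta=1$ saturates this inequality with equal variances.

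\subsection{Homodyne Detection vs Receivers with a Quantum Memory}

For every $\eta<1$, Eq.~\eqref{eq:criterion} fails at $\theta_*$ once $\tg$ is large enough (Appendix~\ref{app:range}). A single additional quantum mode then lowers the energy below $E(\theta_*)$. For $|u|\leqslant1$ this mode is a weakly damped oscillator coupled to $Y_\perp$, and for $|u|>1$ it is a detuned cavity (Appendix~\ref{app:nec}). Auxiliary oscillators and filter cavities are familiar from backaction evasion in force sensing~\cite{TC,Kimble}. Equation~\eqref{eq:criterion} identifies exactly when such devices can improve on the best constant phase in the present problem.

We have not found the exact minimum where Eq.~\eqref{eq:criterion} fails. The infimum of $n$ there is at least the right-hand side of Eq.~\eqref{eq:n1} and is strictly below $n_*$. Both bounds behave as $\tg/4$ to leading order for $\tg\to\infty$ at fixed $\eta$.

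\subsection{Confinement of the Particle}

The cost \eqref{eq:cost} does not penalize a common translation of the particle and the trap. Under Eq.~\eqref{eq:filter}, $\d(\bar x+\bar p)=(b_x+b_p)(\d Y-a\bar x\,\d t)$, so the particle performs a random walk, as it also does for $\theta=0$. The modified law $X=(1-\lambda)\bar x-\bar p$ with $\lambda>0$ stabilizes the motion. It adds to $z$ the term $\lambda\bar x$, which is uncorrelated with the estimation error. Solving the stationary second-moment equations of Eq.~\eqref{eq:filter} and using Eq.~\eqref{eq:Ez}, we find
\begin{equation}
\langle\bar x^2\rangle=\frac{(b_x+b_p)^2+\lambda b_x^2}{2\lambda},\qquad
E=E(\theta)+\frac\lambda4\left[(b_x+b_p)^2+\lambda b_x^2\right].
\end{equation}
Thus $n_*$ can be approached arbitrarily closely by schemes that keep the position variance finite.

\section{Conclusion}\label{sec:conclusion}

We have optimized the measurement used to cool a quantum harmonic oscillator by trap displacement. With the probe, efficiency, and cost unchanged, the occupation number of the redesigned LQG control can always be lowered. Inequality~\eqref{eq:criterion} is necessary and sufficient for the best constant homodyne phase to be optimal among all causal measurements. It yields the exact cooling limit for every efficiency at $\tg\leqslant2$, and for every measurement strength at unit efficiency, where a low-pass filter suffices.

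The optimal receiver for strong, inefficient measurement remains unknown. Our bounds also assume a fixed probe with vacuum input noise, a fixed trap frequency, and a classical control signal. They do not constrain squeezed probes, parametric control, or coherent feedback.

\appendix

\section{Stationary Kalman Filter at an Arbitrary Phase}\label{app:filter}

\subsection{Covariance and energy}

Put $\tau=\tan\theta$. In components, Eq.~\eqref{eq:riccati} reads
\begin{equation}
b_x^2=2C,\quad b_xb_p=V_p-V_x,\quad b_x^2+b_p^2=D,\quad
b_x=aV_x,\quad b_p=a(C-\tau/2).
\label{eq:comp}
\end{equation}
These equations imply $(1+ab_p)^2=1+a^2(D-\tau)=\xi^2$ and $(ab_x)^2=2ab_p+a^2\tau$. The matrix $\Af=A-a\bm b\bm e_x^\top$ has the characteristic polynomial $s^2+ab_xs+1+ab_p$. Stability therefore selects $1+ab_p=\xi$ and $ab_x=2v$, and the polynomial becomes
\begin{equation}
P(s)=s^2+2vs+\xi .
\end{equation}
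The quantities in Eq.~\eqref{eq:xivu} are real, with $0<v^2<\xi$, because
\begin{equation}
\xi^2-(1-\eta\tg\sin\theta\cos\theta)^2=\eta\tg^2\cos^2\theta\,(1-\eta\sin^2\theta)>0 .
\label{eq:pos}
\end{equation}
We obtain $V_x=2v/a^2$, $V_p=\xi V_x$, and $C=vV_x$. With $r=2V_x$, Eq.~\eqref{eq:comp} and $a^2=4\eta D/(1+\tau^2)$ give
\begin{equation}
\xi=1+2uv,\quad b_p=ub_x,\quad b_x^2=vr,\quad D=vrU,\quad\tau=wr,\quad1+\tau^2=\eta Ur^2 .
\label{eq:rel}
\end{equation}
Conversely, these relations with $v,r,\xi>0$ reproduce the stabilizing solution.

Define $\bm c=\mu(\sin\theta\,V\bm e_x+\frac12\cos\theta\,\bm e_p)$, so that
\begin{equation}
\cos\theta\,\bm b+\sin\theta\,\bm c=\mu V\bm e_x,\qquad
\cos\theta\,\bm c-\sin\theta\,\bm b=\tfrac12\mu\bm e_p .
\label{eq:bc}
\end{equation}
The estimation error $\bm\varepsilon=\bm q-\bar{\bm q}$ does not depend on $X$ and obeys
\begin{equation}
\d\bm\varepsilon=\Af\bm\varepsilon\,\d t+\cos\theta\,(\bm c\,\d F-\bm b\,\d G)+\tfrac12\mu'\bm e_p\,\d F' .
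\label{eq:err}
\end{equation}
Its symmetrized second moments converge to $V$ for every initial state. Let $\bm\ell=(1,-1)^\top$. Under the scheme \eqref{eq:filter}, $z$ equals $z_*\coloneqq\bm\ell^\top\bm\varepsilon$, and
\begin{equation}
\langle z_*^2\rangle\to\Sigma\coloneqq\bm\ell^\top V\bm\ell=rB,\qquad B\coloneqq1-v(1-u).
\end{equation}
Equation~\eqref{eq:Ez} gives $2E(\theta)=D+\Sigma=V_x+V_p+b_p^2$, which yields Eq.~\eqref{eq:Etheta} and the energy in Eq.~\eqref{eq:param}.

The left-hand side of Eq.~\eqref{eq:pos} equals $a^4\det V$. Hence $4\det V=[1+(1-\eta)\tau^2]/\eta$, as found earlier by Yamamoto and Hara~\cite{YH}. In particular, $V$ is positive definite and $B>0$. Equation~\eqref{eq:comp} also gives $(V_x+V_p)^2=4\det V+Db_x^2$, so that
\begin{equation}
2E(\theta)=\sqrt{4\det V+D^2-Db_p^2}+b_p^2\geqslant\sqrt{4\det V+D^2}.
\label{eq:Ebound}
\end{equation}
The inequality follows by moving $b_p^2$ to the right, squaring, and using $b_p^2\leqslant D$. Equality holds only for $b_p=0$, that is, for $\tau=D$. For $\eta=1$, the right-hand side is constant, which proves Eq.~\eqref{eq:n1}. For $\eta<1$, it increases strictly with $|\tau|$, so a minimizer exists and satisfies $|\tau|\leqslant D$.

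\subsection{Response functions and stationarity}

For $t\geqslant0$, let $K(t)=\bm\ell^\top\e^{\Af t}\bm b$ and $R(t)=\bm\ell^\top\e^{\Af t}\bm c$. Equations~\eqref{eq:rel} and \eqref{eq:bc} give $\bm c=r(w\bm b+\eta Ub_x\bm e_p)$, and the Laplace transforms are
\begin{equation}
\hat K(s)=b_x\frac{(1-u)s+1+u}{P(s)},\qquad
\hat R(s)=rw\hat K(s)+r\eta Ub_x\frac{1-2v-s}{P(s)} .
\label{eq:KR}
\end{equation}
With $L\coloneqq N+v(1-u^2)$ and $\xi=1+2uv$, direct expansion gives
\begin{equation}
\begin{gathered}
2M=\xi(1-u)-(1+u)(1-2v),\qquad 2N=(1+u)^2+\xi(1-u)^2,\\
2L=(1+u)^2+2v(1-u^2)+\xi(1-u)^2,\qquad BL=N-v(1-u)^2M,\\
N-(1-u)M=(1+u)B,\qquad(1+u)M+(1-2v)N=\xi(1-u)B .
\end{gathered}
\label{eq:ids}
\end{equation}
Thus $N>0$, and $L>0$ because $v^2<\xi$. We also use the standard integral
\begin{equation}
\int_0^\infty f_1f_2\,\d t=\frac{k_1k_2+l_1l_2/\xi}{4v}
\qquad\text{for}\quad\hat f_i(s)=\frac{k_is+l_i}{P(s)} .
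\label{eq:inner}
\end{equation}

Differentiating Eq.~\eqref{eq:riccati} gives $\Af\,\partial_\theta V+\partial_\theta V\Af^\top+\bm b\bm c^\top+\bm c\bm b^\top=0$. It follows that $\d E/\d\theta=\frac12\partial_\theta\Sigma=\int_0^\infty KR\,\d t$. Equations~\eqref{eq:KR}--\eqref{eq:inner} then yield Eq.~\eqref{eq:dE}.

At a stationary point, $w=\eta UM/N$. Substituting this in Eqs.~\eqref{eq:KR} and \eqref{eq:criterion} and using Eq.~\eqref{eq:ids}, we obtain
\begin{equation}
\hat R(s)=-\beta b_x\frac{(1+u)s-\xi(1-u)}{P(s)},\qquad
\beta\coloneqq\frac{\eta UrB}{N}>0,\qquad\Lambda=\beta L>0 .
\label{eq:Rstat}
\end{equation}

\section{Lower Bound for All Admissible Schemes}\label{app:suff}

In this Appendix, we assume that $\theta$ is stationary and satisfies Eq.~\eqref{eq:criterion}. Since $\Lambda>0$, we have $|u|<1$. We fix an admissible scheme with $E<\infty$ and prove that $E\geqslant E(\theta)$.

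Let $\psi$ be a purification of the initial state of the oscillator, the light, and the ancilla. For self-adjoint operators, we write
\begin{equation}
\|O\|\coloneqq\|O\psi\|,\qquad\sigma(O,O')\coloneqq\operatorname{Im}\langle O\psi|O'\psi\rangle .
\end{equation}
The form $\sigma$ is antisymmetric, vanishes for commuting operators, and obeys $|\sigma(O,O')|\leqslant\|O\|\,\|O'\|$. Only the vectors $O\psi$ enter the proof, so second moments are all that we require.

Let $\bm q_0=(x_0,p_0)^\top$ be the solution of Eq.~\eqref{eq:eom} for $X=0$. All outputs in this Appendix refer to that solution. By the input--output commutation relations~\cite{GC}, $\mathcal A_t$ commutes with $\bm q_0(t)$, with the lost output, and with the increments of the collected output after time $t$. Solving Eq.~\eqref{eq:eom} with feedback gives $z=x_0-p_0-Z$, where
\begin{equation}
Z(t)=X(t)+\int_0^t[\cos(t-t')-\sin(t-t')]X(t')\,\d t' .
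\label{eq:Z}
\end{equation}
The process $Z$ inherits conditions (i)--(iii). For the scheme \eqref{eq:filter}, it equals $Z_*(t)=\int_0^tK(t-t')\,\d Y(t')$. We put $\delta=Z-Z_*$, so that $z=z_*-\delta$.

\subsection{The gain as a commutator}

Define $\bm\phi$ and $\bm\phi'$, both zero at $t=0$, by
\begin{equation}
\d\bm\phi=\Af\bm\phi\,\d t+\bm c\,\d Y,\qquad
\d\bm\phi'=\Af\bm\phi'\d t+\mu'\left(\tfrac12\bm e_p\,\d G'_{\rm out}-V\bm e_x\,\d F'\right),
\end{equation}
and set $\bm\chi=\bm\phi+\bm\phi'+2VA\bm q_0$. Using $A\bm e_p=\bm e_x$ and Eq.~\eqref{eq:bc}, we find
\begin{gather}
\d\bm\chi=(\Af\bm\chi+\Xi\bm q_0)\,\d t+\cos\theta\,(\bm c\,\d G+\bm b\,\d F)+\tfrac12\mu'\bm e_p\,\d G',\label{eq:chi}\\
\Xi=\left(a\bm c+\tfrac12\mu'^2\bm e_p\right)\bm e_x^\top+2VA^2-2\Af VA .
\end{gather}
The matrix $\Xi$ vanishes. To see this, use $A^\top=A^{-1}=-A$, $\bm e_x^\top A^\top=-\bm e_p^\top$, and $a\bm c=\mu\sin\theta\,\bm b+\mu^2\bm e_p/2$, which give
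\begin{equation}
\Xi A^\top=-2\left(AV+VA^\top+D\bm e_p\bm e_p^\top-\bm b\bm b^\top\right)=0 .
\end{equation}
Combining Eqs.~\eqref{eq:err} and \eqref{eq:chi}, we obtain
\begin{equation}
\d(\bm\varepsilon+\i\bm\chi)=\Af(\bm\varepsilon+\i\bm\chi)\,\d t
+\cos\theta\,(\bm c+\i\bm b)(\d F+\i\,\d G)+\tfrac12\mu'\bm e_p(\d F'+\i\,\d G').
\end{equation}
Both noise terms annihilate $\psi$. The vector $\varrho(t)\coloneqq(z_*+\i\bm\ell^\top\bm\chi)\psi$ therefore decays exponentially in norm. Since $Z(t)$ and $Z_*(t)$ commute with $\bm\phi'(t)$ and $\bm q_0(t)$, we conclude that
\begin{equation}
\operatorname{Re}\langle\delta\psi|z_*\psi\rangle=\sigma(\delta,\Phi)+\operatorname{Re}\langle\delta\psi|\varrho\rangle,
\qquad\Phi\coloneqq\bm\ell^\top\bm\phi=\int_0^tR(t-t')\,\d Y(t') .
\label{eq:gain}
\end{equation}

\subsection{Use of the commutativity of the control signal}

Let $\kappa=(1+u)/(1-u)>0$ and $\zeta(t)=\int_0^t\e^{-\kappa(t-t')}Z(t')\,\d t'$. Define $\zeta_*$ from $Z_*$ in the same way, and put $\nu=\zeta-\zeta_*$. Then $Z=\dot\zeta+\kappa\zeta$ and $\delta=\dot\nu+\kappa\nu$. The zero of $\hat K$ lies at $s=-\kappa$, so the transfer function from the record to $\zeta_*$ is $b_x(1-u)/P(s)$. Together with Eq.~\eqref{eq:Rstat}, this gives
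\begin{equation}
\d\dot\zeta_*=-(2v\dot\zeta_*+\xi\zeta_*)\,\d t+b_x(1-u)\,\d Y,\qquad
\Phi=-\beta(\kappa\dot\zeta_*-\xi\zeta_*).
\label{eq:zeta}
\end{equation}
We introduce
\begin{equation}
S_1=\sigma(\zeta,\zeta_*),\quad S_2=\sigma(\zeta,\dot\zeta_*),\quad
S_3=\sigma(\dot\zeta,\zeta_*),\quad S_4=\sigma(\dot\zeta,\dot\zeta_*).
\end{equation}
For almost every $t$, they satisfy
\begin{equation}
\dot S_1=S_2+S_3,\qquad\dot S_2=S_4-2vS_2-\xi S_1,\qquad\sigma(\nu,\dot\nu)=S_3-S_2 .
\label{eq:S}
\end{equation}
The second relation uses causality: $\zeta(t)$ commutes with later increments of $Y$. The third uses condition (ii), which gives $\sigma(\zeta,\dot\zeta)=\sigma(\zeta_*,\dot\zeta_*)=0$. Since $\sigma(Z_*,\Phi)=0$, Eqs.~\eqref{eq:zeta} and \eqref{eq:S} yield
\begin{align}
2\sigma(\delta,\Phi)&=-2\beta\left(\kappa S_4-\xi S_3+\kappa^2S_2-\kappa\xi S_1\right)\notag\\
&=-2\beta\left[\kappa\dot S_2+(\kappa^2+2v\kappa)S_2-\xi S_3\right]
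=\beta P(\kappa)\,\sigma(\nu,\dot\nu)-\dot S,
\label{eq:comm}
\end{align}
where $S=\beta[2\kappa S_2+(\kappa^2+2v\kappa-\xi)S_1]$.

Equation~\eqref{eq:ids} gives $P(\kappa)=2L/(1-u)^2$, so $\beta P(\kappa)=2\kappa\Lambda/(1-u^2)$. Expanding $\|z_*-\delta\|^2$ with Eqs.~\eqref{eq:gain} and \eqref{eq:comm}, we arrive at the exact identity
\begin{equation}
\|z\|^2=\|z_*\|^2
+\left[\|\dot\nu\|^2+\kappa^2\|\nu\|^2-\frac{2\kappa\Lambda}{1-u^2}\,\sigma(\nu,\dot\nu)\right]
+\frac{\d}{\d t}\left(S+\kappa\|\nu\|^2\right)-2\operatorname{Re}\langle\delta\psi|\varrho\rangle .
\label{eq:key}
\end{equation}
The square bracket is nonnegative, because $0<\Lambda\leqslant1-u^2$ and $2\kappa|\sigma(\nu,\dot\nu)|\leqslant\|\dot\nu\|^2+\kappa^2\|\nu\|^2$.

\subsection{Long-time average}

It remains to show that the last two terms of Eq.~\eqref{eq:key} average to zero. For $0<\alpha<1$, let $\mathcal M[f]=\alpha\int_0^\infty\e^{-\alpha t}f(t)\,\d t$. Integration by parts gives
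\begin{equation}
\limsup_{\alpha\to0}\mathcal M[\langle H\rangle]\leqslant E,\qquad
\mathcal M[\dot f]=\alpha\mathcal M[f]-\alpha f(0).
\label{eq:abel}
\end{equation}
We have $\|p\|^2\leqslant2\langle H\rangle$ and $\|z\|^2\leqslant4\langle H\rangle$, and $\|z_*\|$ is bounded. Hence $\mathcal M[\|p\|^2]$ and $\mathcal M[\|\delta\|^2]$ remain bounded as $\alpha\to0$. The Cauchy--Schwarz inequality gives $\|\nu(t)\|^2\leqslant\kappa^{-1}\int_0^t\e^{-\kappa(t-t')}\|\delta(t')\|^2\d t'$, so $\mathcal M[\|\nu\|^2]\leqslant\kappa^{-2}\mathcal M[\|\delta\|^2]$ is also bounded.

Next, $S_1=\sigma(\nu,\zeta_*)$ and $S_2=\sigma(\nu,\dot\zeta_*)$. Because $\|x_0\|^2=\mathcal O(1+t)$ and the filter in Eq.~\eqref{eq:zeta} is stable, $\|\zeta_*\|^2$ and $\|\dot\zeta_*\|^2$ are $\mathcal O(1+t)$. Thus $\mathcal M[|S|]=\mathcal O(\alpha^{-1/2})$. By Eq.~\eqref{eq:abel}, the total derivative in Eq.~\eqref{eq:key} has an average of order $\alpha^{1/2}$. The same holds for the last term, since $\mathcal M[\|\varrho\|^2]=\mathcal O(\alpha)$. Finally, $\mathcal M[\|z_*\|^2]\to\Sigma$. Averaging Eq.~\eqref{eq:balance}, we obtain
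\begin{equation}
2\mathcal M[\langle H\rangle]=D+\mathcal M[\|z\|^2]+\mathcal O(\alpha)\geqslant D+\Sigma-o(1).
\end{equation}
The limit $\alpha\to0$ gives $E\geqslant E(\theta)$.

\section{Receivers That Outperform Homodyne Detection}\label{app:nec}

In this Appendix, we assume that $\theta$ is stationary and that Eq.~\eqref{eq:criterion} fails. We construct an admissible scheme with $\lim_{t\to\infty}\langle z^2\rangle<\Sigma$, which implies $E<E(\theta)$ by Eq.~\eqref{eq:Ez}.

In both constructions, $z$ is the output of a stable linear system, so the limit is independent of the initial state. We take a Gaussian initial state with zero mean and covariance $V$. Equations~\eqref{eq:bc} and \eqref{eq:err} then show that $\bm\varepsilon(t)$ is uncorrelated with the earlier innovations $\d Y-a\bar x\,\d t$, and hence with the earlier values of $\bar x$. The same equations give, for $t'<t$,
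\begin{equation}
\operatorname{Re}\langle z_*(t)\,\d Y(t')\rangle=0,\qquad
\operatorname{Re}\langle z_*(t)\,\d Y_\perp(t')\rangle=R(t-t')\,\d t' .
\label{eq:corr}
\end{equation}

\subsection{Auxiliary oscillator for $|u|\leqslant1$}

Let the collected light probe the position $x_{\rm a}$ of an auxiliary oscillator with a weak coupling $h$, in such a way that $Y_\perp$ supplies the force and $Y$ carries the signal. The auxiliary oscillator has frequency $\Omega>0$ and is damped at amplitude rate $\Gamma>0$ by its own vacuum bath. We detect $\d Y+hx_{\rm a}\d t$ and use it in place of $\d Y$ in Eq.~\eqref{eq:filter}. We also apply a classical force proportional to $\bar x$, so that the total drive on the auxiliary momentum is
\begin{equation}
\frac h2\,\d\tilde Y_\perp,\qquad
\d\tilde Y_\perp\coloneqq\d Y_\perp-\mu\sin\theta\,\bar x\,\d t
=\mu\sin\theta\,\varepsilon_x\,\d t+\sin\theta\,\d G+\cos\theta\,\d F .
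\end{equation}
Equation~\eqref{eq:err} acquires the extra term $-h\bm bx_{\rm a}\d t$. The error and the auxiliary oscillator form a closed linear system that is stable for small $h$, so their stationary covariance is analytic in $h$. We have
\begin{align}
z&=z_*-h\int_0^tK(t-t')x_{\rm a}(t')\,\d t',\\
x_{\rm a}&=x_{\rm a}^{(0)}+\frac h2\int_0^t\e^{-\Gamma(t-t')}\sin[\Omega(t-t')]\,\d\tilde Y_\perp(t') .
\end{align}
The free motion $x_{\rm a}^{(0)}$ is independent of $z_*$ and has the symmetrized autocorrelation $\frac12\e^{-\Gamma|t|}\cos\Omega t$. Equation~\eqref{eq:corr} therefore gives $\lim\langle z^2\rangle=\Sigma+h^2I_\Gamma+\mathcal O(h^3)$, where
\begin{equation}
\lim_{\Gamma\to0}I_\Gamma=\frac12|\hat K(\i\Omega)|^2-\int_0^\infty J(t)\sin\Omega t\,\d t,\qquad
J(t)\coloneqq\int_0^\infty K(t')R(t'+t)\,\d t' .
\end{equation}
The function $J$ solves $P(\d/\d t)J=0$. Equations~\eqref{eq:inner} and \eqref{eq:Rstat} give $J(0)=0$ and $\dot J(0)=b_x^2\Lambda/(2v)$, so that $\hat J(s)=b_x^2\Lambda/[2vP(s)]$. Hence
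\begin{equation}
\lim_{\Gamma\to0}I_\Gamma=\frac{b_x^2}{2|P(\i\Omega)|^2}\left[(1-u)^2\Omega^2-2\Lambda\Omega+(1+u)^2\right].
\end{equation}
Since $\Lambda>1-u^2\geqslant0$, the bracket is negative for some $\Omega>0$. Choosing this $\Omega$, then a small $\Gamma$, and finally a small $h\neq0$, we obtain $\lim\langle z^2\rangle<\Sigma$.

\subsection{Filter cavity for $|u|>1$}

Now $\kappa=(1+u)/(1-u)$ is negative, and $\hat K$ vanishes at $s=|\kappa|$. After removing the known displacement due to $X$, we reflect the collected light from a lossless cavity with amplitude decay rate $|\kappa|$ and detuning $\Delta$. In the Laplace domain, this multiplies $Y_\perp+\i Y$ by $(s-|\kappa|+\i\Delta)/(s+|\kappa|+\i\Delta)$. Homodyne detection of the reflected light yields the record
\begin{equation}
\frac{(s^2-\kappa^2+\Delta^2)Y+2|\kappa|\Delta\,Y_\perp}{(s+|\kappa|)^2+\Delta^2},
\end{equation}
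up to a decaying transient. We generate $Z$ by passing the corresponding current through the filter
\begin{equation}
f_\Delta\hat K(s)\frac{(s+|\kappa|)^2+\Delta^2}{s^2-\kappa^2},\qquad
f_\Delta\coloneqq\left[1-\frac{\Delta^2+2|\kappa|\Delta\tau}{1+\kappa^2}\right]^{-1}.
\end{equation}
This filter is causal and stable, because the zero of $\hat K$ cancels the pole at $s=|\kappa|$. Solving the Volterra equation \eqref{eq:Z} gives an admissible $X$.

The currents $\d Y$ and $\d Y_\perp$ contain $x_0$ with the weights $a$ and $a\tau$. The constant $f_\Delta$ thus makes the response of $\delta=Z-Z_*$ to $x_0$ vanish at $s=\pm\i$. The undamped poles of the oscillator cancel, and $\lim\|\delta\|=\mathcal O(\Delta)$. Equation~\eqref{eq:corr} and Parseval's formula give
\begin{equation}
\lim_{t\to\infty}\langle z^2\rangle=\Sigma+4|\kappa|\Delta\int_{-\infty}^\infty\frac{\d\Omega}{2\pi}\,
\frac{\operatorname{Re}[\hat K(\i\Omega)^*\hat R(\i\Omega)]}{\Omega^2+\kappa^2}+\mathcal O(\Delta^2).
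\end{equation}
By Eq.~\eqref{eq:Rstat}, the numerator equals $\beta b_x^2(u^2-1)(\Omega^2-\xi)/|P(\i\Omega)|^2$. Its integral is $J(0)=0$, so we may replace the weight $(\Omega^2+\kappa^2)^{-1}$ by $(\Omega^2+\kappa^2)^{-1}-(\xi+\kappa^2)^{-1}$. The integrand is then negative except at $\Omega^2=\xi$. A small $\Delta>0$ therefore gives $\lim\langle z^2\rangle<\Sigma$.

\section{Parameter Ranges for the Optimality Condition}\label{app:range}

For $\eta=1$, the optimal phase has $u=0$, $v=w=\sin\theta_*$, and $r=1/\cos\theta_*$. Hence $\Lambda=\cos\theta_*\leqslant1$, and Eq.~\eqref{eq:criterion} holds for every $\tg$. In the rest of this Appendix, we assume $\eta<1$.

\subsection{Location of the optimal phase}

Suppose that $\tg\leqslant\max\{2,3/(2\sqrt\eta)\}$. Then $D\leqslant1$ or $\eta D^2\leqslant9/16$, and in either case $\eta D^2\leqslant1$. We show that $0\leqslant u<v\leqslant3/4$ at $\theta_*$.

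Since $4\det V\geqslant1/\eta\geqslant D^2$, the exact expression in Eq.~\eqref{eq:Ebound} increases with $b_p^2\in[0,D]$ at fixed $\det V$. For $-D\leqslant\tau<0$, reversing the sign of $\tau$ preserves $a$ and $\det V$ and lowers $b_p=[\sqrt{1+a^2(D-\tau)}-1]/a\geqslant0$. Hence $0\leqslant\tau\leqslant D$ at the minimum, which means $0\leqslant u\leqslant v$. Equation~\eqref{eq:rel} also gives
\begin{equation}
v^2\leqslant v^2U(1+\tau^2)=\eta D^2\leqslant1 .
\label{eq:vD}
\end{equation}
Put $U_1=1+2u-u^2$. Then $M=wU_1+u^2(2-u)>0$, and stationarity implies $w>0$ and
\begin{equation}
r^{-2}=\frac{wQ}{M},\qquad Q\coloneqq N-wM=1+3uv-v^2U_1>0 .
\label{eq:Q}
\end{equation}
If $\eta D^2\leqslant9/16$, Eq.~\eqref{eq:vD} gives $v\leqslant3/4$. If $D\leqslant1$, then $v^2U^2\leqslant r^{-2}\leqslant Q/U_1$, that is, $v^2(1+U^2)U_1\leqslant1+3uv$. Since $(1+U^2)U_1\geqslant2UU_1\geqslant2(1+2u)$, it follows that $2v^2+uv(4v-3)\leqslant1$. This again forces $v\leqslant3/4$.

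\subsection{Verification of the condition}

Consider any stationary point with $0\leqslant u<v\leqslant3/4$, and put $j=u[v(2-u)-1]$. Direct expansion gives
\begin{equation}
M=v+j,\qquad w=v(1-u)^2+j,\qquad BL=Q+jM=U-w^2+j^2 .
\end{equation}
Equations~\eqref{eq:Rstat} and \eqref{eq:Q} yield
\begin{equation}
\Lambda^2=\frac wM\cdot\frac{BL}{Q}\cdot BL .
\label{eq:three}
\end{equation}

If $j\leqslant0$, then $w/M\leqslant(1-u)^2$ and $0<BL\leqslant Q\leqslant1+2uv\leqslant(1+u)^2$. Hence $\Lambda\leqslant1-u^2$.

If $j>0$, then $j\leqslant u(2-3u)/4\leqslant1/12$, $M\leqslant5/6$, and $Q=1-v^2+uv[3-v(2-u)]\geqslant7/16$. The three factors in Eq.~\eqref{eq:three} satisfy
\begin{align}
\frac wM&\leqslant\frac wv\leqslant1-\frac{4u}{3}\leqslant(1+u)(1-u)^2,\\
\frac{BL}{Q}&=1+\frac{jM}{Q}\leqslant1+u\left(1-\frac{3u}{2}\right)\leqslant\frac{1+u}{U},\\
BL&\leqslant U .
\end{align}
The final steps of the first two lines follow from $u^2-u+1/3>0$ and $3u^2-2u+1>0$, respectively, and the third line follows from $0<j\leqslant w$. Their product gives $\Lambda^2\leqslant(1-u^2)^2$. This completes the proof of Eq.~\eqref{eq:range}.

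\subsection{Strong and weak measurement}

Equation~\eqref{eq:criterion} requires $|u|<1$, or equivalently $b_x^2>D/2$. From Eq.~\eqref{eq:comp}, $b_x^2=\tau+2b_p/a\leqslant(1+\eta^{-1/2})\sqrt{1+\tau^2}$. Thus $|u|<1$ implies $4\det V\geqslant c_\eta D^2$ with a constant $c_\eta>0$, and Eq.~\eqref{eq:Ebound} gives $2E(\theta)\geqslant D\sqrt{1+c_\eta}$. On the other hand, $2E(0)=D+\mathcal O(\sqrt D)$ as $D\to\infty$. For sufficiently large $\tg$, the minimizer therefore has $|u|\geqslant1$ and violates Eq.~\eqref{eq:criterion}.

For $D\to0$ and $0\leqslant\tau\leqslant D$, we have $b_p^2=\eta D(D-\tau)^2+\mathcal O(D^5)$. Equation~\eqref{eq:Ebound} then gives
\begin{equation}
2[E(\theta)-E(0)]=\frac{(1-\eta)\tau^2}{2\sqrt\eta}[1+\mathcal O(D)]-2\eta D^2\tau[1+\mathcal O(D)]+\mathcal O(D^5).
\end{equation}
Minimizing over $\tau$ yields the second line of Eq.~\eqref{eq:weak}. The first line follows by expanding Eqs.~\eqref{eq:nLQG} and \eqref{eq:n1}.

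\end{document}
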